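# Team Optimality with Probability One: Independent Learning in Stochastic Teams and Common Interest Games Without Synchronization or Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent learners in a stochastic game observe the state, their own controls and their own costs, but not the controls of others. Yongacoglu, Arslan and Yüksel showed that such learners can reach team optimality in common interest games with probability $1-\epsilon$, given synchronized updates and parameters tuned to the game. We present an algorithm whose policies settle on a single team optimal policy with probability one. It needs no synchronization or tuning, tolerates noisy costs, and stores a constant number of values per state. When a common clock is available, a second algorithm settles in time polynomial in the number of states, the number of joint controls, the diameter, the effective horizon and the inverse optimality gap. With a different schedule it has regret $O(g(t)\ln t)$ for any prescribed $g\to\infty$. This is sharp: no independent learner has regret $O(\ln t)$ in every team.

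## I. Introduction

Agents who jointly control an unknown system must find out how well it can be controlled. They must also agree on one of the possibly many joint policies that attain this performance. Both tasks are hard for *independent learners*, who do not see one another's controls. A high cost may be due to noise, to a teammate's experiment, or to a bad joint policy, and a single observation does not say which.

Yongacoglu, Arslan and Yüksel [1, Theorem 1] gave independent learners whose baseline policies in a common interest game satisfy $\liminf_k\Pr(\boldsymbol\pi_k\in\boldsymbol\Pi_{\rm opt})\ge1-\epsilon$. This guarantee has four limitations. Play leaves the optimal set infinitely often. Several parameters must respect thresholds determined by the unknown game. All agents must revise their policies at the same instants. Finally, the memory window required by the proof is exponential in the number of states. Almost sure convergence is obtained in [1] only when agents are given aspiration levels that separate optimal from suboptimal policies. This paper addresses all four limitations.

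### A. Contributions

(i) Theorem 1 covers every game covered by [1, Theorem 1] and also allows noisy costs. It shows that, almost surely, the joint baseline policy is eventually constant and team optimal, and the frequency of deviations from it tends to zero. Agents start at different times, follow private schedules, and know nothing about one another. Under a recurrence condition, the settling time is polynomial for any fixed number of agents.

(ii) Theorem 2 assumes a common clock, as [1] does. It gives a polynomial settling time with no recurrence condition. Alternatively, it gives regret $O(g(t)\ln t)$ for any prescribed nondecreasing unbounded $g$.

(iii) Theorem 3 shows that experimentation cannot stop and that $g$ cannot be bounded. This determines the optimal order of regret for independent learners in common interest games.

To our knowledge, Theorem 1 is the first almost sure guarantee of team optimality for unsynchronized independent learners in stochastic environments.

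Section II discusses earlier work and Section III sets up the model. Sections IV, V and VI present Theorems 1, 2 and 3, and Section VII concludes. The theorems are proved in the appendices.

### B. Notation

Boldface denotes objects with one component per agent. $\mathrm{Unif}(S)$ is the uniform distribution on $S$, $\mathbf 1\{\cdot\}$ is an indicator, and $\|\cdot\|$ is the maximum norm. An *interval* is a set of consecutive integers, and its length is its cardinality. The symbols $C,C_1,C_2,\dots$ denote absolute constants.

## II. Literature Review

Distributed Q-learning [3] attributes bad outcomes to teammates and retains the best outcome seen. It finds optimal policies in deterministic teams but mistakes luck for good play in stochastic ones. Best Possible Q-learning [4] instead takes the best *expected* outcome over the teammates' policies. Its convergence theorems concern a common reward and operators computed from exact expectations, and its tabular implementation uses common epochs. Our value update borrows this optimism and works from one noisy trajectory.

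A second line holds policies fixed for long phases and changes them upon dissatisfaction. It includes regret testing [5], aspiration learning [6], and decentralized Q-learning [2], on which [1] builds. Our policy updates follow the same principle. Finite-sample bounds for reaching equilibrium appear in [7]. Synchronization is removed in [8], which proves a high probability guarantee of equilibrium under suitable parameter choices. That paper also remarks that the algorithm of [1] can be adapted in the same way.

More is known when agents have more information. The methods of [9] and [10] reach optimal policies in teams almost surely, but they observe joint controls. The method of [11] selects optimal equilibria in general games, with logarithmic regret up to approximation terms. It broadcasts one-bit messages and searches the exponentially large set of joint policies.

Agents with a common clock can also emulate a centralized learner. Brafman and Tennenholtz [12] use this idea to obtain near-optimal average reward, with high probability and in polynomial time, when payoffs are identical. For stateless teams with privately observed noisy rewards, [13] obtains regret $O(g(t)\ln t)$ by alternating exploration and exploitation on a fixed schedule. For episodic teams with such rewards, [14] gives a gap-free bound of order $t^{2/3}$. Both [13] and [14] use an agreed enumeration of the joint controls. Section V borrows the emulation and the alternation. It allows different costs and discount factors, unknown control sets, and state dynamics without resets.

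## III. Background

### A. Stochastic Games

There are $N$ decision makers, DM$^1,\dots,$DM$^N$, and a finite state set $\mathbb X$. DM$^i$ has a finite control set $\mathbb U^i$, a discount factor $\beta^i\in(0,1)$, and a cost function $c^i$ on $\mathbb X\times\mathbb U$, where $\mathbb U=\times_i\mathbb U^i$.

At time $t\ge0$, each DM$^i$ sees $x_t$, chooses $u^i_t$, and receives a cost reading $c^i_t$ with $|c^i_t|\le c_{\max}$. Let $\mathcal F_t$ be generated by the history up to $(x_t,\mathbf u_t)$ and by all private random numbers, which are independent across DMs. We assume
$$\Pr(x_{t+1}=y\mid\mathcal F_t)=P(y\mid x_t,\mathbf u_t),\qquad E(c^i_t\mid\mathcal F_t)=c^i(x_t,\mathbf u_t).$$
The model of [1] is the case $c^i_t=c^i(x_t,\mathbf u_t)$.

An independent learner knows only $\mathbb X$, $\mathbb U^i$ and $\beta^i$ in advance. It observes only the states, its own controls and its own readings.

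Let $\boldsymbol\Pi$ be the set of maps $\boldsymbol\pi:\mathbb X\to\mathbb U$, and let
$$J^i_x(\boldsymbol\pi)=E^{\boldsymbol\pi}\Big(\sum_{t\ge0}(\beta^i)^tc^i(x_t,\mathbf u_t)\,\Big|\,x_0=x\Big).$$

**Definition 1** ([1]). The set $\boldsymbol\Pi_{\rm opt}$ of *team optimal* policies consists of those $\boldsymbol\pi$ that minimize $J^i_x$ over $\boldsymbol\Pi$ for all $i$ and $x$. The game is a *common interest game* if $\boldsymbol\Pi_{\rm opt}\neq\emptyset$ and, for each $i$, no policy outside $\boldsymbol\Pi_{\rm opt}$ minimizes $\sum_xJ^i_x$.

*Teams*, in which $c^i$ and $\beta^i$ do not depend on $i$, are a special case. We use the reachability assumption of [1].

**Assumption 1.** From any state, any other state is reached with positive probability under some finite sequence of joint controls.

Equivalently, the *diameter* $D$ is finite. Here $D$ is the maximum over $x\ne y$ of the least expected time in which a joint policy moves the state from $x$ to $y$. We set $D=1$ if $|\mathbb X|=1$.

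### B. Centralized Values

Let $V^i$ and $Q^i$ solve the Bellman equation of the Markov decision problem (MDP) in which DM$^i$ chooses the entire joint control:
$$Q^i(x,\mathbf u)=c^i(x,\mathbf u)+\beta^i\sum_yP(y\mid x,\mathbf u)V^i(y),\qquad V^i(x)=\min_{\mathbf u}Q^i(x,\mathbf u).$$
The next fact lets agents search state by state instead of searching $\boldsymbol\Pi$.

**Lemma 1.** *In a common interest game, the set $\mathbb U^*(x)=\arg\min_{\mathbf u}Q^i(x,\mathbf u)$ does not depend on $i$, and $\boldsymbol\Pi_{\rm opt}=\times_x\mathbb U^*(x)$.*

*Proof.* By MDP theory [15], the policies minimizing $J^i_x$ for all $x$ form the nonempty set $O^i=\times_x\arg\min_{\mathbf u}Q^i(x,\mathbf u)$. Clearly $\boldsymbol\Pi_{\rm opt}\subset O^i$. Each member of $O^i$ minimizes $\sum_xJ^i_x$, so $O^i\subset\boldsymbol\Pi_{\rm opt}$. The products $O^i$ therefore coincide, and so do their factors. ∎

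Put $\bar\beta=\max_i\beta^i$ and $H=\max\{1,c_{\max}\}/(1-\bar\beta)$. The *gap* $\Delta$ is the largest number in $(0,1]$ such that
$$Q^i(x,\mathbf u)\ge V^i(x)+\Delta\quad\text{for all }i,\ x\text{ and }\mathbf u\notin\mathbb U^*(x).$$

Define the noise
$$\xi^i_t=c^i_t+\beta^iV^i(x_{t+1})-Q^i(x_t,\mathbf u_t).$$
Given $\mathcal F_t$, it has mean zero and lies in a range of width $2H$. For stopping times $t_1<\dots<t_m$, the Azuma–Hoeffding inequality gives
$$\Pr\Big(t_m<\infty,\ \Big|\frac1m\sum_{r=1}^m\xi^i_{t_r}\Big|>\eta\Big)\le2e^{-m\eta^2/(2H^2)}.\tag{1}$$
This holds however the DMs behave.

## IV. Learning Team Optimality Without Synchronization

We begin with an idealized procedure at one state $x$. Number the visits to $x$ by $n=1,2,\dots$, and let $\mathbf b_n$ be the joint *baseline* control at visit $n$. Each DM divides the visits into its own intervals, called *phases*, and holds a *fallback* control. At the end of a phase it may *reset*, that is, replace its baseline control by its fallback. Baselines change in no other way.

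Call a phase *sound* if the following holds: if $\mathbf b_n$ equals a constant $\mathbf b$ throughout the phase, then its owner resets exactly when $\mathbf b\notin\mathbb U^*(x)$. Nothing is required of a phase during which a teammate changes its baseline.

**Lemma 2.** *Let $I$ be an interval of $2(N+1)\ell$ visits throughout which the joint fallback equals some $\mathbf u^*\in\mathbb U^*(x)$. Suppose that all phases meeting $I$ have length at most $\ell$, and that all phases starting in or after $I$ are sound. Then, from the last visit of $I$ onward, $\mathbf b_n$ is constant and lies in $\mathbb U^*(x)$.*

*Proof.* Within $I$, a reset by DM$^i$ sets its baseline to $u^{*i}$. Hence each DM changes its baseline at most once in $I$. Cut $I$ into $N+1$ pieces of length $2\ell$. In some piece, no visit ends with a change. The baseline is a constant $\mathbf b$ there, and the piece contains a whole phase of every DM.

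If $\mathbf b\notin\mathbb U^*(x)$, every DM resets within the piece. No reset causes a change, so $\mathbf b=\mathbf u^*$, a contradiction. Hence $\mathbf b\in\mathbb U^*(x)$.

The first later change would occur at the end of a phase that started in or after this piece. The baseline equals $\mathbf b$ throughout that phase, so soundness forbids the change. ∎

Algorithm 1 produces sound phases from local observations. It averages observed costs-to-go over blocks of visits, takes the best block as its estimate of $V^i(x)$, and resets when most blocks are noticeably worse than its estimate.

---

**Algorithm 1: Best-Block Learning for DM$^i$**

*Private choices:* a deterministic starting time $s^i$ and a deterministic integer sequence $(T^i_k)_{k\ge1}$. Before time $s^i$, the DM acts arbitrarily.

*Schedule:* separately for each state $x$, divide the visits to $x$ from time $s^i$ onward into phases $k=1,2,\dots$. Phase $k$ consists of $T^i_k$ *segments*. Each segment consists of $T^i_k$ *blocks*, and each block of $T^i_k$ visits.

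*Initialize:* baseline policy $\pi^i$ arbitrary, $\hat V^i\equiv0$, counter $\sigma^i=1$, and all states unmarked.

*At each time $t\ge s^i$,* with $x=x_t$ in its phase $k$:

1. If the phase begins now and $k$ is a perfect square, draw a new fallback $f^i(x)\sim\mathrm{Unif}(\mathbb U^i)$.
2. If a segment begins now, declare it *experimental* with probability $\rho_k=1/\ln(k+2)$, and draw a control for it from $\mathrm{Unif}(\mathbb U^i)$.
3. Play the segment's control if the segment is experimental, and $\pi^i(x)$ otherwise. Record $c^i_t+\beta^i\hat V^i(x_{t+1})$.
4. If a block ends now, its *score* is the average of its records. Call the block *poor* if its score exceeds $\hat V^i(x)+(\sigma^i)^{-1/4}$.
5. If the phase ends now:
   - if more than half of its blocks were poor, set $\pi^i(x)\leftarrow f^i(x)$;
   - set $\hat V^i(x)$ to the lowest score of the phase, and mark $x$;
   - if all states are marked, unmark them and increase $\sigma^i$ by one.

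---

**Assumption 2.** There is an integer $R\ge2$ such that $s^i\le R$ and $k\le T^i_k\le Rk$ for all $i$ and $k$.

No DM needs to know $R$. The assumption holds as soon as each DM separately chooses $T^i_k\ge k$ with $T^i_k/k$ bounded. The next assumption is used only for the finite-time bound in Theorem 1.

**Assumption 3.** There is an integer $\bar D$ such that, however controls are chosen, $\Pr(x\in\{x_{t+1},\dots,x_{t+\bar D}\}\mid\mathcal F_t)\ge1/2$ for all $x$ and $t$.

Let $\boldsymbol\pi_t$ be the joint baseline policy at time $t$. The *settling time* is
$$\tau=\inf\{t:\boldsymbol\pi_t\in\boldsymbol\Pi_{\rm opt}\text{ and }\boldsymbol\pi_{t'}=\boldsymbol\pi_t\text{ for all }t'\ge t\}.$$

**Theorem 1.** *Suppose every DM in a common interest game follows Algorithm 1, and Assumptions 1 and 2 hold.*

1. *Almost surely, $\tau<\infty$, $\hat V^i\to V^i$ for every $i$, and the fraction of times $t'<t$ with $\mathbf u_{t'}\ne\boldsymbol\pi_\tau(x_{t'})$ tends to zero.*
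2. *If Assumption 3 also holds, then for every $\epsilon\in(0,1)$, with probability at least $1-\epsilon$,*
$$\tau\le\Big(\frac{N^N\,|\mathbb X|\,|\mathbb U|\,R\,H\,\bar D}{\Delta}\,\ln\frac e\epsilon\Big)^{C}.$$

*Proof.* See Appendix A. ∎

### Discussion

Part 1 implies $\Pr(\boldsymbol\pi_t\in\boldsymbol\Pi_{\rm opt})\to1$, which is the guarantee of [1, Theorem 1] with $\epsilon=0$. The algorithm does not depend on $\epsilon$, and the optimal policy need not be unique. Scores, minima and counts can be updated as play proceeds, so each DM stores $O(|\mathbb X|)$ numbers.

Synchronization is unnecessary because a DM never has to know when its teammates were stationary. Up to small errors, a score is the average of $Q^i(x,\mathbf u_t)$ over the block. No behaviour of the teammates can push this below $V^i(x)$, and one block of optimal play attains $V^i(x)$. Segments are much longer than blocks, so such a block occurs by chance in every late phase.

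Experiments become rare, so the majority of blocks reflect the baseline. Fallbacks are held for many phases, so the interval required by Lemma 2 also occurs by chance.

## V. Learning with a Common Clock

With a common clock, DMs can experiment together and steer toward states that are hard to reach. We again start with an idealized procedure at one state $x$.

In each round $j=1,2,\dots$, every DM receives a private verdict on the current joint baseline control. The *correct* verdict is "pass" if that control lies in $\mathbb U^*(x)$ and "fail" otherwise. DM$^i$ keeps a credit $z^i$, initially zero, and follows the *credit rule*:

- on a pass, increase $z^i$ by one;
- on a fail with $z^i>0$, decrease $z^i$ by one;
- on a fail with $z^i=0$, draw a fresh baseline control from $\mathrm{Unif}(\mathbb U^i)$.

Related counters are used by a single searcher in [17], [18]. Here the DMs' credits can disagree, and any one DM can destroy an optimal baseline. Call a round *faulty* if some verdict is incorrect, and let $\mathbf b_j$ be the joint baseline after round $j$.

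**Lemma 3.** *Let $p=1/|\mathbb U|$. Suppose each round $j>j_0$ is faulty with conditional probability at most $p/32$, given the earlier rounds. Then, for $n\ge32(j_0+1)/p$,*
$$\Pr\big(\mathbf b_{n+1}=\mathbf b_n\in\mathbb U^*(x)\big)\ge1-2e^{-pn/96}.$$

*Proof.* Let $z^-_j$ and $z^+_j$ be the smallest and largest credits after round $j$, and put
$$\Phi_j=2z_j^-\,\mathbf 1\{\mathbf b_j\in\mathbb U^*(x)\}-z_j^+,\qquad\Phi_0=0.$$
If $\Phi_n>0$, then $\mathbf b_n$ is optimal and every credit is positive, so nobody redraws in round $n+1$. It therefore suffices to bound $\Pr(\Phi_n\le0)$.

If $\mathbf b_j\ne\mathbf b_{j-1}$, then $z^-_j=0$. Hence, in all cases,
$$\Phi_j-\Phi_{j-1}=2(z^-_j-z^-_{j-1})\,\mathbf 1\{\mathbf b_{j-1}\in\mathbb U^*(x)\}-(z^+_j-z^+_{j-1})\ge-3.$$
Call a non-faulty round a *restart* if $\mathbf b_{j-1}\notin\mathbb U^*(x)$ and $z^+_{j-1}=0$. The increment is $0$ in a restart and $1$ in every other non-faulty round. If the first $n$ rounds contain $F$ faulty rounds and $A$ restarts, then
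$$\Phi_n\ge n-4F-A.$$

In a restart all DMs redraw, and they *succeed* in drawing an optimal joint control with conditional probability at least $p$. A faulty round must occur between a success and the next restart. So there are at most $F+1$ successes in the first $n$ rounds.

By binomial domination and the Chernoff bound, $F+1\le j_0+1+pn/16<pn/8$, except with probability $e^{-pn/96}$. Likewise, the probability that $\lceil n/2\rceil$ restarts occur and the first $\lceil n/2\rceil$ of them yield fewer than $pn/4$ successes is at most $e^{-pn/16}$. Outside these two events, $A<n/2$ and $4F<n/2$, so $\Phi_n>0$. ∎

To produce verdicts we use the algorithm UCRL2, through the following result.

**Fact** ([16, Theorem 2]). *Consider an MDP with $S\ge2$ states, $A$ actions, rewards in $[0,1]$, diameter $D$ and optimal average reward $r^*$. Given only $S$, $A$ and $\delta\in(0,1)$, and started from any state, UCRL2 collects in $T>1$ steps a total reward of at least*
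$$Tr^*-34DS\sqrt{AT\ln(T/\delta)}$$
*with probability at least $1-\delta$.*

We fix its tie-breaking so that it is deterministic.

---

**Algorithm 2: Credit Learning for DM$^i$**

*Common choices:* an ordering of $\mathbb X$, nondecreasing integers $m_j\ge2$ with $m_j\to\infty$, and positive integers $E_j$. All DMs start at time $0$, with arbitrary baselines and zero credit at each state.

*In round $j=1,2,\dots$,* with $m=m_j$:

1. For each $x$, put $a^i(x,0)=\pi^i(x)$ and draw $a^i(x,1),\dots,a^i(x,m)$ independently from $\mathrm{Unif}(\mathbb U^i)$. Playing *label* $l$ at $x$ means playing $a^i(x,l)$.
2. For each pair $(y,l)\in\mathbb X\times\{0,\dots,m\}$ in turn, choose labels for $m^5$ steps by a fresh run of UCRL2 with $\delta=m^{-3}$. Its artificial reward is $1$ when label $l$ is played at $y$, and $0$ otherwise. (If $|\mathbb X|=1$, simply play $l$.) Let $\mathcal T(y,l)$ consist of the first $m^4$ times in this run at which $l$ is played at $y$.
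3. If some run has fewer than $m^4$ such times, all verdicts are "fail". Otherwise solve
$$\hat Q(y,l)=m^{-4}\sum_{t\in\mathcal T(y,l)}\Big(c^i_t+\beta^i\min_{l'}\hat Q(x_{t+1},l')\Big).$$
The verdict at $y$ is "pass" exactly when $\hat Q(y,0)\le\min_l\hat Q(y,l)+1/m$.
4. Apply the credit rule at every state. Then play $\pi^i$ for $E_j$ steps.

---

In step 2, UCRL2 sees only states, labels and artificial rewards. All DMs therefore choose the same label at every time, although none knows which joint control it represents.

We measure *regret* by the expected number of suboptimal joint controls,
$$\mathrm{Reg}(t)=E\sum_{t'<t}\mathbf 1\{\mathbf u_{t'}\notin\mathbb U^*(x_{t'})\}.$$
For each $i$, the expected cumulative excess cost $E\sum_{t'<t}(Q^i(x_{t'},\mathbf u_{t'})-V^i(x_{t'}))$ lies between $\Delta\,\mathrm{Reg}(t)$ and $2H\,\mathrm{Reg}(t)$.

**Theorem 2.** *Suppose every DM in a common interest game follows Algorithm 2, and Assumption 1 holds.*

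1. *Almost surely, $\tau<\infty$.*
2. *If $m_j=j+1$ and $E_j=j^7$, then for every $\epsilon\in(0,1)$, with probability at least $1-\epsilon$,*
$$\tau\le\Big(\frac{2N\,|\mathbb X|\,|\mathbb U|\,H\,D}{\Delta}\,\ln\frac e\epsilon\Big)^C.$$
3. *Let $g\ge1$ be nondecreasing and unbounded. If $m_j=\max\{2,\lfloor g(j)^{1/7}\rfloor\}$ and $E_j=\lceil e^{j/m_j}\rceil$, then $\mathrm{Reg}(t)=O(g(t)\ln t)$.*

*Proof.* See Appendix B. ∎

Neither schedule depends on the game. The constant in part 3 depends on the game and on $g$, and it may be very large.

## VI. Limits of Independent Learning

One might ask for the controls themselves to be eventually optimal, or for regret $O(\ln t)$. Both are impossible, even in two-state teams with noiseless costs.

For $M\ge1$, let $\mathsf G_M$ be the team with $\mathbb X=\mathbb U^1=\{0,1\}$, $\mathbb U^2=\{1,\dots,M\}$, $x_0=0$, $\beta=1/2$ and $c(x,\mathbf u)=x$. The next state is $1$ with probability $1/2$ if $u^1=0$, and with probability $3/4$ if $u^1=1$. For $v\in\mathbb U^2$, let $\mathsf G_{M,v}$ be the same team, except that this probability is $1/4$ when $\mathbf u=(1,v)$.

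All these teams satisfy Assumptions 1 and 3. An independent learner in the role of DM$^1$ uses the same rule in all of them.

**Theorem 3.** *Fix a learning rule for DM$^1$ and, for each $M$, a learning rule for DM$^2$.*

1. *If in $\mathsf G_M$ the joint control is almost surely optimal at all large times, then in each $\mathsf G_{M,v}$ it is, with positive probability, suboptimal at all large times.*
2. *If $\mathrm{Reg}(t)=O(\sqrt t)$ in every $\mathsf G_{M,v}$, then $\mathrm{Reg}(t)/\ln t\to\infty$ in every $\mathsf G_M$.*

*Proof.* See Appendix C. ∎

Together, Theorems 2 and 3 give a characterization. For nondecreasing $g\ge1$, independent learners can guarantee regret $O(g(t)\ln t)$ in every common interest game satisfying Assumption 1 if and only if $g$ is unbounded.

The lower bound uses the change of measure of Lai and Robbins [19], together with the fact that DM$^1$ does not know $M$. A related obstruction for bandits with an unknown proportion of optimal arms appears in [20].

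## VII. Concluding Remarks

Independent learners can settle on a team optimal policy almost surely, without synchronized updates or any prior knowledge of costs, dynamics or teammates. With a common clock they can do so in polynomial time, or with the best possible order of regret.

The exponents in our finite-time bounds are large and have not been optimized, and $|\mathbb U|$ itself can be exponential in $N$. We do not know whether unsynchronized learners can match parts 2 and 3 of Theorem 2. Unlike [1], we make no claim about games without common interest.

## Appendix A: Proof of Theorem 1

We first show that independent random schedules overlap.

**Lemma 4.** *Let $I$ be an interval of length $n$. For $j=1,\dots,N$, let $I$ be covered by a fixed family of disjoint intervals with lengths in $[a,b]$, where $b$ is an integer. Select intervals independently, each member of family $j$ with probability at least $p^j$. Let $w$ be a positive integer with $(N+1)w\le a$. Then, except with probability*
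$$\exp\Big(-\Big\lfloor\frac n{2b}\Big\rfloor\prod_jp^j\Big),$$
*some subinterval of $I$ of length $w$ lies inside a selected member of every family.*

*Proof.* Take $\lfloor n/(2b)\rfloor$ disjoint pieces of $I$ of length $2b$. Divide the first $(N+1)w$ points of each piece into $N+1$ cells of length $w$. Each family has at most one left endpoint among these points. So some cell contains no left endpoint, and it lies inside one member of every family.

Choose one such cell per piece. The chosen cells are separated by at least $b$ points, so they lie in different members of each family. They therefore satisfy the conclusion independently, each with probability at least $\prod_jp^j$. ∎

### Proof of Theorem 1

Put $L=3R^2$, $B=(12R)^4$ and $\Gamma=N^N|\mathbb X||\mathbb U|RH/\Delta$. Note that $\Gamma\ge2^N$. Fix $\mathbf u^*(x)\in\mathbb U^*(x)$ for each $x$. Regard all random draws of Algorithm 1 as made in advance.

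**Step 1: Comparing schedules.** Number the visits to $x$ by $1,2,\dots$, counting from time $0$. The *offset* of DM$^j$ at $x$ is the number of visits before time $s^j$. It lies in $\{0,\dots,R\}$. Once the offsets are fixed, all phases, segments and blocks are deterministic intervals of visit numbers. The offsets are random, so we will take a union bound over all $(R+1)^N$ possibilities.

A visit number $n$ in phase $k$ of any DM satisfies $1+(k-1)^4/4\le n\le R+R^3k^4$. Hence
$$k/3\le n^{1/4}\le Rk.\tag{2}$$
If phase $k$ of DM$^i$ meets phase $k'$ of DM$^j$, then (2) gives $k'\le3Rk$ and $k\le3Rk'$. Consequently
$$1/L\le k'/k\le L,\qquad1/L\le T^j_{k'}/T^i_k\le L.\tag{3}$$

**Step 2: A good event.** Let $k$ satisfy
$$k\ge Le^{8N},\qquad k\ge2(N+1)L^2,\qquad\sqrt k\ge2(N+1)^2(4R)^3B.\tag{4}$$
All visit numbers considered below then exceed $R$, so all DMs have started. Consider the following statements.

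- (a) In every completed block of phase $k$ of DM$^i$ at $x$, the average of $\xi^i_t$ has absolute value at most $k^{-1/3}$.
- (b) For every $\mathbf u\in\mathbb U$, this phase contains a block throughout which all DMs experiment and the joint control is $\mathbf u$.
- (c) Fewer than half of the blocks of this phase meet an experimental segment of any DM.
- (d) The range of visit numbers $I_k=[k^4,2k^4)$ contains an interval of length $2(N+1)(4Rk)^3$ throughout which the joint fallback at $x$ is $\mathbf u^*(x)$.

For fixed offsets, (b)–(d) depend only on the advance draws. They make sense whether or not the visits take place. We bound the probability that each statement fails, writing $T=T^i_k$.

For (a), inequality (1) gives the bound $2R^2k^2\exp(-k^{1/3}/(2H^2))$.

For (b), apply Lemma 4 to the phase and the segments meeting it. A segment of DM$^j$ is selected if it is experimental with control $u^j$. By (3) and (4), we may take $n=T^3$, $a=T^2/L^2$, $b=L^2T^2$ and $w=2T$. A subinterval of length $2T$ contains a whole block. The failure probability is thus at most $|\mathbb U|\exp(-\lfloor k/(2L^2)\rfloor p_k)$, where
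$$p_k=\frac1{|\mathbb U|\,(\ln(Lk+2))^N}\ge\frac1{|\mathbb U|\,(2N)^N\sqrt{Lk+2}}.$$
The last inequality uses $\ln z\le2Nz^{1/(2N)}$.

For (c), let $w_S$ be the fraction of the phase's blocks that meet segment $S$, where $S$ ranges over the segments of all DMs. By (3) and (4), a block meets at most two segments of each DM. Hence $\sum_Sw_S\le2N$. Also $w_S\le(L^2T+1)/T^2\le2L^2/T$.

Each segment meeting the phase is experimental with probability at most $1/\ln(k/L)\le1/(8N)$. Therefore $Z=\sum_Sw_S\mathbf 1\{S\text{ is experimental}\}$ has mean at most $1/4$. Failure of (c) implies $Z\ge1/2$. By Hoeffding's inequality, this has probability at most $\exp(-k/(32NL^2))$.

For (d), inequality (2) shows that a phase meeting $I_k$ has index $k'\in[k/R,4k]$. In particular, its length is at most $(4Rk)^3$. The fallback used in it is held over the phases $r^2,\dots,(r+1)^2-1$, where $r=\lfloor\sqrt{k'}\rfloor$. There are between $\sqrt{k'}$ and $3\sqrt{k'}$ of these phases, with indices in $[k'/4,4k']$. So this holding interval has length between $k^{7/2}/B$ and $Bk^{7/2}$.

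Apply Lemma 4 to $I_k$ and the holding intervals, selecting those of DM$^j$ whose fallback is $u^{*j}(x)$. Its hypothesis holds by (4). The failure probability is at most $\exp(-\lfloor\sqrt k/(2B)\rfloor/|\mathbb U|)$.

Now sum these four bounds over $i$, $x$ and the offsets, which multiplies them by $N|\mathbb X|(R+1)^N$. The thresholds in (4), the factor $(2N)^N$ and the logarithm of this multiplier are all bounded by absolute powers of $\Gamma$. Each exponent grows at least like $k^{1/3}$ divided by such a power. Hence there is an absolute $C_1$ such that, for $k\ge\Gamma^{C_1}$, condition (4) holds and the sum is at most $e^{-k^{1/4}}$.

For an integer $K\ge\Gamma^{C_1}$, let $\mathcal G_K$ be the event that (a)–(d) hold for all $k\ge K$, all $i$, all $x$ and all offsets. Then
$$\Pr(\mathcal G_K^c)\le\sum_{k\ge K}e^{-k^{1/4}}.\tag{5}$$
From now on we work on $\mathcal G_K$, discarding a null set.

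**Step 3: Every state recurs.** Some state $x$ is visited infinitely often. By (b), every joint control is played there infinitely often. By the conditional Borel–Cantelli lemma, every $y$ with $P(y\mid x,\mathbf u)>0$ for some $\mathbf u$ is also visited infinitely often. Assumption 1 extends this to all states. Hence every counter $\sigma^i$ tends to infinity.

**Step 4: The value estimates converge.** We use the standard contraction argument for asynchronous iterations [21]. Fix $i$. Let $\hat V^i_t$ be the estimate at the beginning of time $t$. Let $\theta^i_\sigma$ be the first time $t\ge s^i$ that begins with $\sigma^i=\sigma$. Put
$$e_\sigma=\sup_{t\ge\theta^i_\sigma}\|\hat V^i_t-V^i\|.$$
Induction gives $\|\hat V^i_t\|\le H$, so $e_\sigma\le2H$.

The record made at time $t$ equals
$$Q^i(x_t,\mathbf u_t)+\xi^i_t+\beta^i(\hat V^i_t-V^i)(x_{t+1}).$$
Let $\sigma\ge K$, and consider a phase at $x$ that has index at least $\sigma$ and starts no earlier than $\theta^i_\sigma$. For any block of this phase, let $\bar Q$ be the average of $Q^i(x,\mathbf u_t)$ over the block. By (a),
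$$|\text{score}-\bar Q|\le\sigma^{-1/3}+\bar\beta e_\sigma.\tag{6}$$
We always have $\bar Q\ge V^i(x)$, and by (b) equality holds for some block. So the lowest score is within $\sigma^{-1/3}+\bar\beta e_\sigma$ of $V^i(x)$.

Every state completes a phase between consecutive times $\theta^i_{\sigma'}$ and $\theta^i_{\sigma'+1}$. At any time $t\ge\theta^i_{\sigma+2}$, the last completed phase at $x$ therefore started after $\theta^i_\sigma$ and has index greater than $\sigma$. It follows that
$$e_{\sigma+2}\le\sigma^{-1/3}+\bar\beta e_\sigma\qquad(\sigma\ge K).$$
Iterating $\lfloor\sigma/4\rfloor$ times and using $1-\bar\beta\ge1/H$, we obtain
$$e_\sigma\le2H\exp(-\lfloor\sigma/4\rfloor/H)+H(\sigma/2)^{-1/3}\qquad(\sigma\ge2K).$$
Thus $\hat V^i_t\to V^i$. After enlarging the absolute constant $C_1$, this bound also gives
$$\sigma^{-1/3}+2e_\sigma<(\sigma+1)^{-1/4}\le\Delta/2\qquad(\sigma\ge2K).\tag{7}$$

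**Step 5: Late phases are sound.** Let $\theta^*=\max_i\theta^i_{2K+1}$. Consider a block of DM$^i$ at $x$ that ends at a time $t\ge\theta^*$. The counter then equals $\sigma+1$ for some $\sigma\ge2K$. The current phase started after $\theta^i_\sigma$ and has index greater than $\sigma$. By (6) and (7),
$$\big|(\text{score}-\hat V^i_t(x))-(\bar Q-V^i(x))\big|<(\sigma+1)^{-1/4}\le\Delta/2.$$
Hence the block is not poor if all its joint controls are optimal, and it is poor if none are.

Suppose the joint baseline at $x$ equals $\mathbf b$ throughout a phase starting at or after $\theta^*$. By (c), more than half of the blocks use only $\mathbf b$. The owner therefore resets exactly when $\mathbf b\notin\mathbb U^*(x)$, so the phase is sound.

Take any $k\ge K$ with $k^4>\theta^*$. Visit number $n$ occurs no earlier than time $n-1$, so all visits in $I_k$ occur at or after $\theta^*$. By (d), Lemma 2 applies at every state with $\ell=(4Rk)^3$. With Lemma 1, this gives
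$$\tau\le\text{the time by which every state has been visited }2k^4\text{ times}.\tag{8}$$

**Step 6: Proof of part 1.** Letting $K\to\infty$ in (5) shows that, almost surely, $\tau<\infty$ and $\hat V^i\to V^i$.

By Hoeffding's inequality and the Borel–Cantelli lemma, almost surely at most a fraction $\rho_k+k^{-1/4}$ of the segments of phase $k$ are experimental, for all large $k$. Phase $k$ has at most $R^3k^3$ visits and follows at least $(k-1)^4/4$ visits. Hence the frequency of experimental visits tends to zero for each DM and each state. After time $\tau$, these are the only deviations from $\boldsymbol\pi_\tau$.

**Step 7: Proof of part 2.** Put $\Gamma_\epsilon=\Gamma\bar D\ln(e/\epsilon)$. Choose $K=\lceil\Gamma_\epsilon^{C_2}\rceil$, with $C_2\ge C_1$ large enough that the bound in (5) is at most $\epsilon/2$. Then choose $W=\lceil\Gamma_\epsilon^{C_3}\rceil$, with $C_3$ large enough that
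$$W\ge120R^3K,\qquad2W^9|\mathbb X|\,2^{-\lfloor(W-1)/\bar D\rfloor}\le\epsilon/2.$$
By Assumption 3, with probability at least $1-\epsilon$, the event $\mathcal G_K$ holds and every $W$ consecutive times in $[0,2W^9)$ contain a visit to every state. Assume this, and put $q=W^2$.

If $\theta^i_\sigma<q^4$, the next visit to any state has number at most $q^4$. By (2), it belongs to a phase of length at most $(3Rq)^3$. Hence $\theta^i_{\sigma+1}\le\theta^i_\sigma+27R^3q^3W$. Induction gives
$$\theta^*\le R+54KR^3q^3W\le R+q^4/2<q^4.$$
Applying (8) with $k=q$ yields $\tau\le2q^4W=2W^9\le\Gamma_\epsilon^C$. ∎

## Appendix B: Proof of Theorem 2

**Lemma 5.** *There is an absolute $C_4$ with the following property. If*
$$m_j\ge m_*:=(2N|\mathbb X||\mathbb U|HD/\Delta)^{C_4},$$
*then, given the earlier rounds, all verdicts in round $j$ are correct with probability at least $1-1/(32|\mathbb U|)$.*

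*Proof.* Write $m=m_j$. Except with probability $|\mathbb X||\mathbb U|e^{-m/|\mathbb U|}$, every joint control appears among $\mathbf a(x,1),\dots,\mathbf a(x,m)$ at every state $x$. Condition on such labels. The MDP whose actions are the labels then has diameter $D$.

Consider the run for $(y,l)$ when $|\mathbb X|\ge2$. Playing $l$ at $y$, and otherwise returning to $y$ as quickly as possible, earns average artificial reward at least $1/(D+1)$. By the Fact in Section V, except with probability $m^{-3}$, the pair $(y,l)$ occurs at least
$$\frac{m^5}{2D}-136D|\mathbb X|\,m^3\sqrt{\ln m}$$
times. This is at least $m^4$ when $m\ge(136D|\mathbb X|)^2$. If $|\mathbb X|=1$, the pair occurs $m^5$ times.

By (1), applied conditionally on the past, the average of $\xi^i_t$ over each complete set $\mathcal T(y,l)$ has absolute value at most $m^{-3/2}$, except with probability $2e^{-m/(2H^2)}$. The total probability of all these exceptions is at most
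$$|\mathbb X||\mathbb U|e^{-m/|\mathbb U|}+|\mathbb X|(m+1)\big(m^{-3}+2Ne^{-m/(2H^2)}\big).$$
This is at most $1/(32|\mathbb U|)$ for large enough $C_4$.

Suppose no exception occurs, and put $Q^\circ(y,l)=Q^i(y,\mathbf a(y,l))$. Since every joint control has a label, $\min_lQ^\circ(y,l)=V^i(y)$. The map defining $\hat Q$ is a $\beta^i$-contraction. It moves each entry of $Q^\circ$ by the corresponding average of $\xi^i_t$. Hence, for $m>4H^2$,
$$\|\hat Q-Q^\circ\|\le Hm^{-3/2}<1/(2m).$$
Thus $\hat Q(y,0)-\min_l\hat Q(y,l)$ differs by less than $1/m$ from $Q^i(y,\boldsymbol\pi(y))-V^i(y)$. The latter is zero if $\boldsymbol\pi(y)\in\mathbb U^*(y)$, and at least $\Delta\ge2/m$ otherwise. All verdicts are therefore correct. ∎

### Proof of Theorem 2

Let $j_0$ be the first index with $m_{j_0}\ge m_*$. Let $\kappa$ be the first round after whose update the joint baseline is team optimal and never changes again. By Lemmas 1, 3 and 5, for $n\ge32|\mathbb U|(j_0+1)$,
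$$\Pr(\kappa>n)\le\sum_{j\ge n}2|\mathbb X|e^{-j/(96|\mathbb U|)}\le194|\mathbb X||\mathbb U|\,e^{-n/(96|\mathbb U|)}.\tag{9}$$
This proves part 1.

Step 2 of round $j$ lasts at most $2|\mathbb X|m_j^6$ time steps. Under the schedule of part 2, we have $j_0\le m_*$, and the first $n$ rounds last at most $n(2|\mathbb X|(n+1)^6+n^7)$ steps. Taking
$$n=\big\lceil32|\mathbb U|(m_*+1)+96|\mathbb U|\ln(194|\mathbb X||\mathbb U|/\epsilon)\big\rceil$$
in (9) proves part 2.

For part 3, the expected number of suboptimal controls played in step 4, over all rounds, is at most $\sum_jE_j\Pr(\kappa>j)$. This is finite by (9), because $\ln E_j=o(j)$.

It remains to count the time spent in step 2. Suppose exactly $n+1$ rounds begin before time $t$, with $n\ge1$. Then $n+1\le t$ and $E_n\le t$, so $n\le m_n\ln t\le m_t\ln t$. The time spent in step 2 before $t$ is therefore at most
$$2|\mathbb X|\,m_t^6(1+m_t\ln t)=O(g(t)\ln t).$$
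This proves part 3. ∎

## Appendix C: Proof of Theorem 3

In all these teams $V(1)-V(0)=1$. A joint control is therefore optimal exactly when it minimizes the probability of moving to state $1$. The optimal controls are those with $u^1=0$ in $\mathsf G_M$, and only $(1,v)$ in $\mathsf G_{M,v}$. Write $\Pr_M$ and $\Pr_{M,v}$ for the laws of play, including the private random numbers.

For part 1, let $A_n$ be the event that $u^1_t=0$ for all $t\ge n$. By hypothesis, $\Pr_M(A_n)>0$ for some $n$. Along any finite history consistent with $A_n$, the two teams differ in at most $n$ transition probabilities, each by a factor of at most $3$. Letting the horizon grow gives $\Pr_{M,v}(A_n)\ge3^{-n}\Pr_M(A_n)>0$. On $A_n$, all controls from time $n$ onward are suboptimal in $\mathsf G_{M,v}$.

For part 2, note that in $\mathsf G_M$ nothing observed by DM$^1$ depends on DM$^2$. The regret $r(t)$ in $\mathsf G_M$ is the expected number of times DM$^1$ plays $1$ before time $t$, and so it does not depend on $M$.

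Fix $M$ and $t$. For some $v$, the expected number of plays of $(1,v)$ before time $t$ in $\mathsf G_M$ is at most $r(t)/M$. Each such play contributes $\frac12\ln3<1$ to the relative entropy of $\Pr_M$ with respect to $\Pr_{M,v}$, and other plays contribute nothing. By the chain rule, the relative entropy $d$ of the laws of the first $t$ stages is at most $r(t)/M$.

The Bretagnolle–Huber inequality [22, Theorem 14.2] states that $\Pr_M(A)+\Pr_{M,v}(A^c)\ge\frac12e^{-d}$ for any event $A$ determined by these stages. Let $A$ be the event that DM$^1$ plays $1$ at least $t/2$ times. Writing $r_{M,v}$ for the regret in $\mathsf G_{M,v}$, we obtain
$$r(t)+\max_vr_{M,v}(t)\ge\frac t4\,e^{-r(t)/M}.$$

Suppose $r(t)\le(M/4)\ln t$ for infinitely many $t$. Along these $t$, the left side is $O(\sqrt t)$ and the right side is at least $t^{3/4}/4$, a contradiction. Hence $\liminf_tr(t)/\ln t\ge M/4$. Since $M$ is arbitrary and $r$ does not depend on it, $r(t)/\ln t\to\infty$. ∎

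## References

[1] B. Yongacoglu, G. Arslan and S. Yüksel, "Decentralized learning for optimality in stochastic dynamic teams and games with local control and global state information," *IEEE Trans. Automatic Control*, vol. 67, 2022. arXiv:1903.05812.

[2] G. Arslan and S. Yüksel, "Decentralized Q-learning for stochastic teams and games," *IEEE Trans. Automatic Control*, vol. 62, 2017.

[3] M. Lauer and M. Riedmiller, "An algorithm for distributed reinforcement learning in cooperative multi-agent systems," *ICML*, 2000.

[4] J. Jiang and Z. Lu, "Best possible Q-learning," arXiv:2302.01188.

[5] D. Foster and H. P. Young, "Regret testing: Learning to play Nash equilibrium without knowing you have an opponent," *Theoretical Economics*, vol. 1, 2006.

[6] G. Chasparis, A. Arapostathis and J. Shamma, "Aspiration learning in coordination games," *SIAM J. Control and Optimization*, vol. 51, 2013.

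[7] Z. Gao, Q. Ma, T. Başar and J. Birge, "Finite-sample analysis of decentralized Q-learning for stochastic games," arXiv:2112.07859.

[8] B. Yongacoglu, G. Arslan and S. Yüksel, "Unsynchronized decentralized Q-learning: Two timescale analysis by persistence," arXiv:2308.03239.

[9] X. Wang and T. Sandholm, "Reinforcement learning to play an optimal Nash equilibrium in team Markov games," *NIPS*, 2002.

[10] A. S. Donmez, O. Unlu and M. O. Sayin, "Logit-Q dynamics for efficient learning in stochastic teams," arXiv:2302.09806.

[11] S. T. Kiremitci, A. S. Donmez and M. O. Sayin, "Decentralized optimal equilibrium learning in stochastic games via single-bit feedback," arXiv:2602.12830.

[12] R. Brafman and M. Tennenholtz, "Learning to coordinate efficiently: A model-based approach," *J. Artificial Intelligence Research*, vol. 19, pp. 11–23, 2003.

[13] W. Chang, M. Jafarnia-Jahromi and R. Jain, "Online learning for cooperative multi-player multi-armed bandits," arXiv:2109.03818.

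[14] L. Xu, K. Bi and W. Chang, "Decentralized multi-player Q-learning in episodic Markov decision processes with information asymmetry," arXiv:2608.12753.

[15] M. Puterman, *Markov Decision Processes*. Wiley, 1994.

[16] T. Jaksch, R. Ortner and P. Auer, "Near-optimal regret bounds for reinforcement learning," *J. Machine Learning Research*, vol. 11, pp. 1563–1600, 2010.

[17] U. Feige, P. Raghavan, D. Peleg and E. Upfal, "Computing with noisy information," *SIAM J. Computing*, vol. 23, 1994.

[18] S. Assadi and C. Wang, "Exploration with limited memory: Streaming algorithms for coin tossing, noisy comparisons, and multi-armed bandits," *STOC*, 2020.

[19] T. L. Lai and H. Robbins, "Asymptotically efficient adaptive allocation rules," *Advances in Applied Mathematics*, vol. 6, 1985.

[20] R. de Heide, J. Cheshire, P. Ménard and A. Carpentier, "Bandits with many optimal arms," *NeurIPS*, 2021.

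[21] D. Bertsekas and J. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice Hall, 1989.

[22] T. Lattimore and C. Szepesvári, *Bandit Algorithms*. Cambridge University Press, 2020.
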